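\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}^{\omega}}
\newcommand{\T}{\operatorname{T}^{\omega}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}

\title[Non-free flags and top-degree cohomology]{Non-free flags and the top-degree cohomology of symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
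Br\"uck and Himes proved that for a Dedekind domain $R$ of class number $h$, the $\Sp_{2n}(R)$-coinvariants of the symplectic Steinberg module have rank at least $(h-1)^n$. For number rings, this bounds the top-degree rational cohomology of $\Sp_{2n}(R)$ from below. We give a short proof that involves no cancellation between chambers. One induction shows that every maximal isotropic flag of non-free summands lies in an apartment containing no other such flag. Hence the Steinberg module surjects onto the permutation module on these flags, and the bound follows by counting orbits.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Dedekind domain $R$, and write $K$ for its fraction field and $\cl(R)$ for its ideal class group. For $n\geq 1$, equip $R^{2n}$ with a unimodular alternating form $\omega$, and extend this form to $K^{2n}$. The isometries of $(R^{2n},\omega)$ make up the \emph{symplectic group} $\Sp_{2n}(R)$.

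When $R$ is the ring of integers of a number field, this group has finite virtual cohomological dimension $\nu_n$, which Borel--Serre \cite{BS} computed. Whether there is rational cohomology in degree $\nu_n$ depends on the arithmetic of $R$. For Euclidean $R$ there is none, by Br\"uck--Santos Rego--Sroka \cite[Theorem 1.1]{BSS}. Their result covers most Chevalley groups, and Gentili \cite{Gen} recently treated the remaining types. A non-trivial class group, on the other hand, forces such cohomology to exist.

\begin{theorem}[{Br\"uck--Himes \cite[Theorem 1.1]{BH}}]\label{thm_cohomology}
If $R$ is the ring of integers of a number field and $n\geq 1$, then
\[
\dim H^{\nu_n}(\Sp_{2n}(R);\Q)\geq (|\cl(R)|-1)^n .
\]
\end{theorem}

The model for this theorem is the bound $(|\cl(R)|-1)^{n-1}$ for $\SL_n(R)$ of Church--Farb--Putman \cite[Theorem D]{CFP}. Miller--Pal--Patzt \cite{MPP} have since obtained the bound $(|\cl(R)|-1)^{n-m}$ for $\Sp_{2n}(R)$ in degree $\nu_n-\nu_m$, using a comodule algebra structure on Steinberg homology. The purpose of this note is to give a short proof of the results of \cite{BH}.

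\subsection{Proof sketch for Theorem \ref{thm_cohomology}}

A \emph{chamber} is a flag $\bB=(B_1\subset\dots\subset B_n)$ of isotropic subspaces of $K^{2n}$ with $\dim B_i=i$. The set $\cC$ of chambers is the set of top-dimensional simplices of the symplectic building, and the \emph{Steinberg module} $\St\subseteq\Z[\cC]$ is the group of top-dimensional reduced cycles. Borel--Serre duality reduces Theorem \ref{thm_cohomology} to the main theorem of \cite{BH}:

\begin{theorem}[{Br\"uck--Himes \cite[Theorem 1.2]{BH}}]\label{thm_coinvariants}
For every Dedekind domain $R$ and every $n\geq 1$,
\[
\rk_\Z H_0(\Sp_{2n}(R);\St)\geq (|\cl(R)|-1)^n .
\]
\end{theorem}

The class group may be infinite here, in which case this is an inequality of cardinals.

Call a subspace $U\subseteq K^{2n}$ \emph{free} if the $R$-module $U\cap R^{2n}$ is free. Let $\cN\subseteq\cC$ be the set of chambers that have no free member. Deleting from a cycle all chambers outside $\cN$ gives an $\Sp_{2n}(R)$-equivariant map
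\[
\pi\colon \St\longrightarrow \Z[\cN].
\]
It is easy to see that $\cN$ has at least $(|\cl(R)|-1)^n$ orbits. Theorem \ref{thm_coinvariants} is therefore a consequence of the following statement, which holds before taking coinvariants.

\begin{theorem}\label{thm_surjection}
Every $\bB\in\cN$ lies in an apartment that contains no other element of $\cN$. Consequently, $\pi$ is surjective.
\end{theorem}

An apartment is given by a frame of $2n$ lines. We take $B_1$ as one of these lines and arrange for all the others to be free. This is possible because every plane contains a free line. A chamber of the apartment that lies in $\cN$ must then begin with $B_1$, so we can pass to $B_1^\perp/B_1$ and use induction.

\subsection{Non-integrality}

An apartment is \emph{integral} if its frame is spanned by a symplectic basis of $R^{2n}$. All vertices of such an apartment are free, so $\pi$ kills its class. This gives a direct proof of the remaining theorem of Br\"uck--Himes \cite[Theorem 1.3]{BH}, which they state for finite class groups and deduce with the help of \cite{BSS}.

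\begin{theorem}\label{thm_integral}
If $R$ is a Dedekind domain with $\cl(R)\neq 0$ and $n\geq 1$, then the integral apartment classes span a proper submodule of $\St$.
\end{theorem}

\subsection{Relation to earlier proofs}

Following \cite{CFP}, Br\"uck--Himes map the building to the join of $n$ copies of $\cl(R)$ and lift spheres in this join to apartments. Their argument has two steps. The first builds a frame from a system of auxiliary flags and verifies its orthogonality relations by a further induction \cite[Section 3.2]{BH}. The second computes the image of the $2^n n!$ chambers of the apartment: $2^n$ of them, indexed by the subwords of a Coxeter word, give the desired sphere, and a sign-reversing involution on signed permutations cancels the rest \cite[Section 3.3]{BH}.

Working with $\pi$ removes the second step, because only one chamber survives and its sign is irrelevant. The first step becomes the induction of Section \ref{sec_isolating}, in which the orthogonality relations are inherited from the quotient.

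Several ingredients come from earlier work. The idea of separating orbits of flags by ideal classes is taken from \cite{CFP}. Lemmas \ref{lem_between} and \ref{lem_flags} are versions of \cite[Lemmas 2.7--2.9]{BH}, and we include their proofs. If our induction is unwound, it produces frames of the kind used in \cite[Section 3.2]{BH}, with all the classes called $a_i$ there equal to zero. Finally, detecting an apartment by a single chamber is familiar from the Solomon--Tits basis of the Steinberg module \cite[Theorem 4.73]{AB}, where the chambers opposite a fixed chamber play the role of $\cN$.

\subsection{Outline}

Section \ref{sec_basics} fixes notation and contains the arithmetic input. The induction is in Section \ref{sec_isolating}, and the four theorems above are derived in Section \ref{sec_proofs}. Section \ref{sec_questions} comments on other groups and rings.

\section{Basics}\label{sec_basics}

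\subsection{Modules and the class group}

We write $\cl(R)$ additively. The only result about Dedekind domains that we need is the classification of their torsion-free modules; see \cite[Chapter VII, \S4.10]{Bou}.

\begin{theorem}[Steinitz]\label{thm_steinitz}
Every finitely generated torsion-free $R$-module $M$ is projective. The class $[M]\in\cl(R)$ of its top exterior power is additive under direct sums, and $M$ is determined up to isomorphism by its rank and $[M]$. Every element of $\cl(R)$ is the class of a module of rank one.
\end{theorem}

For a subspace $U\subseteq K^{2n}$, the module $U_R=U\cap R^{2n}$ is finitely generated and spans $U$. Put $[U]=[U_R]$, so that $U$ is free exactly when $[U]=0$. Each $g\in\Sp_{2n}(R)$ restricts to an isomorphism $U_R\to(gU)_R$, whence $[gU]=[U]$.

\begin{lemma}\label{lem_between}
Let $U\subset W$ be subspaces of $K^{2n}$ with $\dim W/U=2$, and let $c\in\cl(R)$. Then some subspace $X$ with $U\subsetneq X\subsetneq W$ has $[X]=c$.
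\end{lemma}

\begin{proof}
The module $Q=W_R/U_R$ embeds in $W/U$ and spans it, so it is torsion-free of rank two. By Theorem \ref{thm_steinitz}, we can write $Q=I\oplus J$, where $I$ and $J$ have rank one, $[I]=c-[U]$ and $[J]=[Q]-[I]$. Let $N\subset W_R$ be the preimage of $I$. As $I$ is projective, $N\cong U_R\oplus I$ has rank $\dim U+1$ and class $c$. Let $X$ be the $K$-span of $N$. Then $X_R/N$ is a torsion submodule of $W_R/N\cong J$, so $X_R=N$.
\end{proof}

\subsection{Symplectic linear algebra}

Let $V$ be a $K$-vector space of dimension $2n$ with a non-degenerate alternating form $\omega$. A subspace $U$ has $\dim U^\perp=2n-\dim U$, and it is \emph{isotropic} if $U\subseteq U^\perp$. In that case $\omega$ induces a non-degenerate alternating form on $U^\perp/U$. The isotropic subspaces of $U^\perp/U$ are the quotients $X/U$ with $X\supseteq U$ isotropic in $V$. \emph{Lines} and \emph{planes} are subspaces of dimension one and two.

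A \emph{symplectic frame} of $V$ is a family of lines $\bL=(L_j)_{1\leq |j|\leq n}$ with $V=\bigoplus_j L_j$ such that $\omega(L_j,L_k)\neq 0$ exactly when $k=-j$.

Suppose that $U\subset W\subseteq U^\perp$ and $\dim W/U=2$. We call the set of subspaces strictly between $U$ and $W$ a \emph{pencil}. Its members have the form $U+Kv$ with $v\in U^\perp$, so they are isotropic. We do not require $W$ to be isotropic. In particular, taking $U=0$, the lines in any plane form a pencil.

\begin{lemma}\label{lem_flags}
Every pencil in $K^{2n}$ has a member of each class in $\cl(R)$. Every element of $\cl(R)^n$ equals $([B_1],\dots,[B_n])$ for some chamber $\bB$.
\end{lemma}

\begin{proof}
The first claim is a case of Lemma \ref{lem_between}. For the second, start with $B_0=0$. If $1\leq i\leq n$ and $B_{i-1}$ has been chosen, then $\dim B_{i-1}^\perp/B_{i-1}=2(n-i+1)\geq 2$. So there is a pencil with $U=B_{i-1}$, and we let $B_i$ be a member of the required class.
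\end{proof}

\subsection{Symplectic buildings}\label{sec_buildings}

The \emph{building} $\T(V)$ is the simplicial complex of flags of non-zero isotropic subspaces of $V$. Its maximal simplices, the \emph{chambers} of $V$, have $n$ vertices. We orient simplices by increasing dimension, so that isometries preserve orientations. Since there are no $n$-simplices, the Steinberg module
\[
\St=\widetilde H_{n-1}(\T(K^{2n});\Z)
\]
is a submodule of the permutation module $\Z[\cC]$.

The \emph{apartment} $\Sigma_\bL$ of a symplectic frame $\bL$ is the subcomplex formed by the chambers
\[
L_{j_1}\subset L_{j_1}+L_{j_2}\subset\dots\subset L_{j_1}+\dots+L_{j_n},
\qquad |j_1|,\dots,|j_n|\text{ distinct}.
\]
This is the barycentric subdivision of the join of the $n$ two-point sets $\{L_j,L_{-j}\}$, hence a triangulated $(n-1)$-sphere. Either orientation gives a reduced cycle $[\Sigma_\bL]$, the \emph{apartment class}. All we use about it is that the chambers of $\Sigma_\bL$ have coefficient $\pm1$ and no other chambers occur.

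The link to group cohomology is the following case of Borel--Serre duality \cite[Section 11.4]{BS}. It is needed only for Theorem \ref{thm_cohomology}.

\begin{theorem}[Borel--Serre]\label{thm_BS}
If $R$ is the ring of integers of a number field, then
\[
H^{\nu_n}(\Sp_{2n}(R);\Q)\cong H_0(\Sp_{2n}(R);\St\otimes_\Z\Q).
\]
\end{theorem}

\section{Isolating a chamber in an apartment}\label{sec_isolating}

This section uses only linear algebra. To let the hypothesis pass to quotients, we replace the free subspaces by an arbitrary set of vertices that meets every pencil.

\begin{proposition}\label{prop_isolating}
Let $V$ be a symplectic vector space of dimension $2n$. Suppose that some vertices of $\T(V)$ are marked, at least one in every pencil. Call a chamber \emph{unmarked} if none of its vertices is marked. Then every unmarked chamber $\bB$ is the only unmarked chamber of some apartment.
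\end{proposition}

\subsection{Motivation for $n=2$}

Here apartments are octagons and $\bB$ is an edge $B_1\subset B_2$. Put $L_1=B_1$ and pick a marked plane $P$ between $L_1$ and $L_1^\perp$. Pick marked lines $L_2\subset B_2$ and $L_{-2}\subset P$, and then a marked line $L_{-1}\subset(L_2+L_{-2})^\perp$. Six edges of the resulting octagon have one of these three marked lines as a vertex. The other two are $L_1\subset P$ and $\bB$.

\subsection{Proof of Proposition \ref{prop_isolating}}

We use induction on $n$. For $n=0$, the empty flag is the only chamber, and the empty frame works.

Let $n\geq1$. Put $L_1=B_1$ and $V'=L_1^\perp/L_1$, and mark a vertex $X/L_1$ of $\T(V')$ if $X$ is marked. Taking preimages turns a pencil of $V'$ into a pencil of $V$, so every pencil of $V'$ has a marked member. By induction, $V'$ has a symplectic frame
\[
\bL'=(P_j/L_1)_{2\leq |j|\leq n}
\]
such that $\bB'=(B_2/L_1\subset\dots\subset B_n/L_1)$ is the only unmarked chamber of $\Sigma_{\bL'}$.

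Choose a marked line $L_j$ in each plane $P_j$. Since $L_1$ is not marked, $P_j=L_1\oplus L_j$. The sum $E\subseteq L_1^\perp$ of these $2n-2$ marked lines therefore maps onto $V'$. By dimension, $E\to V'$ is an isomorphism, and it preserves the forms. So $E$ is non-degenerate, with symplectic frame $(L_j)_{2\leq|j|\leq n}$. It follows that $V=E\oplus E^\perp$, where $E^\perp$ is a non-degenerate plane containing $L_1$. Choose a marked line $L_{-1}\subset E^\perp$. It too differs from $L_1$, so $E^\perp=L_1\oplus L_{-1}$, and $\bL=(L_j)_{1\leq|j|\leq n}$ is a symplectic frame of $V$.

All lines of $\bL$ other than $L_1$ are marked, so an unmarked chamber of $\Sigma_\bL$ must begin with $L_1$. Dividing by $L_1$ is a bijection from the chambers of $\Sigma_\bL$ that begin with $L_1$ to the chambers of $\Sigma_{\bL'}$, and such a chamber is unmarked exactly when its image is. Hence the only unmarked chamber of $\Sigma_\bL$ is the preimage of $\bB'$, which is $\bB$. \qed

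\section{Proofs of the main theorems}\label{sec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_surjection}]
Mark the free vertices of $\T(K^{2n})$. Every pencil contains one by Lemma \ref{lem_flags}, and $\cN$ is the set of unmarked chambers. Given $\bB\in\cN$, Proposition \ref{prop_isolating} provides an apartment $\Sigma_\bL$ whose only chamber in $\cN$ is $\bB$. Thus $\pi([\Sigma_\bL])=\pm\bB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_coinvariants}]
The subset $\cN\subseteq\cC$ is stable under $\Sp_{2n}(R)$, so $\pi$ is equivariant. The map
\[
\cN\longrightarrow(\cl(R)\setminus\{0\})^n,\qquad \bB\longmapsto([B_1],\dots,[B_n])
\]
is constant on orbits, and it is onto by Lemma \ref{lem_flags}. Composing its linear extension with the surjection $\pi$ gives an invariant surjection
\begin{equation}\label{eq_surjection}
\St\longrightarrow\Z\bigl[(\cl(R)\setminus\{0\})^n\bigr].
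\end{equation}
It factors through the coinvariants $H_0(\Sp_{2n}(R);\St)$, and its target is free abelian of rank $(|\cl(R)|-1)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cohomology}]
Taking coinvariants commutes with $-\otimes_\Z\Q$. So by Theorem \ref{thm_BS}, the dimension of $H^{\nu_n}(\Sp_{2n}(R);\Q)$ is the rank estimated in Theorem \ref{thm_coinvariants}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_integral}]
A vertex $U$ of an integral apartment is spanned by part of a basis of $R^{2n}$. These vectors form a basis of $U_R$, so $U$ is free. Hence \eqref{eq_surjection} vanishes on all integral apartment classes. If $\cl(R)\neq0$, it does not vanish on $\St$.
\end{proof}

\begin{remark}
We also recover \cite[Proposition 3.1]{BH}, which says that the map $U\mapsto(\dim U,[U])$ induces a surjection $\psi_*$ from $\St$ to the top reduced homology of the join of $n$ copies of the set $\cl(R)$. That homology group is $A^{\otimes n}\subseteq\Z[\cl(R)]^{\otimes n}$, where $A$ is the kernel of the augmentation $\Z[\cl(R)]\to\Z$. Deleting the basis element $0\in\cl(R)$ is an isomorphism $A\to\Z[\cl(R)\setminus\{0\}]$. Its $n$-th tensor power identifies $\psi_*$ with \eqref{eq_surjection}.
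\end{remark}

\section{Other groups and open questions}\label{sec_questions}

The same argument proves the bound of Church--Farb--Putman for $\SL_n(R)$. In that setting, chambers are complete flags in an $n$-dimensional space $V$, frames are decompositions of $V$ into lines, and every pair $U\subset W$ with $\dim W/U=2$ defines a pencil. The induction starts at $n=1$, uses $V'=V/L_1$, and omits the choice of $L_{-1}$.

Br\"uck--Himes ask for similar bounds for other Chevalley groups \cite[Section 5]{BH}. Our induction does not answer this as it stands. It uses that the lines of a frame of $V'$ can be lifted independently of each other. It also uses the pencil of lines in the non-isotropic plane $E^\perp$, which for $n\geq2$ does not come from a panel of the building. Which sets of vertices should replace pencils in other types?

They also ask about principal ideal domains that are not Euclidean. For these rings $\cN$ is empty, so $\pi$ gives no information.

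\end{document}
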